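# A short proof of the isometry theorem for algebras of locally measurable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kudaybergenov and Yan described the surjective linear isometries between algebras of locally measurable operators with Yeadon's $F$-norm. We give a short, self-contained proof of their theorem. It starts from an exact scaling identity, which shows that an isometry preserves both the operator norm and a rank function. The same identity shows that the $F$-norm is always determined by its values on projections.

## 1. The theorem

Let $M$ be a von Neumann algebra whose center is identified with $L^\infty(\Omega,\mu)$, where $\mu$ is a probability measure. Let $D$ be a *dimension function* [S]. Thus $D$ assigns to each projection of $M$ a measurable function $\Omega\to[0,\infty]$, and:

- $D$ is faithful, is additive on orthogonal projections, and preserves increasing suprema;
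- $D(p)=D(q)$ if $p\sim q$, and $D(zp)=zD(p)$ for central projections $z$;
- $D(p)$ is finite almost everywhere exactly when $p$ is finite.

Let $LS(M)$ be the $*$-algebra of locally measurable operators. For $x\in LS(M)$ and $s\ge0$, put $e_s(x)=\chi_{(s,\infty)}(|x|)$. In particular, $e_0(x)$ is the right support of $x$. Yeadon's $F$-norm [Y] is

$$F_{\mu,D}(x)=\inf_{t>0}\max\{t,\ \mu[D(e_t(x))>t]\}.$$

Two pairs $(\mu,D)$ and $(\mu',D')$ are *equivalent* if they give the same $F$-norm. We write $F$ when the pair is clear, and $\|x\|\in[0,\infty]$ for the operator norm. A *Jordan $*$-isomorphism* is a complex linear bijection preserving adjoints and the product $a\circ b=(ab+ba)/2$.

**Theorem A.** *Let $M,N$ be von Neumann algebras with pairs $(\mu_M,D_M)$ and $(\mu_N,D_N)$. For a linear bijection $\Phi:LS(M)\to LS(N)$, the following are equivalent.*

1. *$\Phi$ is an isometry for the $F$-norms.*
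2. *$\Phi=wJ$, where $w\in N$ is unitary, $J:LS(M)\to LS(N)$ is a Jordan $*$-isomorphism, and $(\mu_M,D_M)$ is equivalent to $(\mu_N,D_N\circ J)$.*
3. *$\Phi=wJ$, where $w\in N$ is unitary, $J$ is a Jordan $*$-isomorphism, and $F(Jp)=F(p)$ for every projection $p\in M$.*

### Previous work

The equivalence of conditions 1 and 2 is the main theorem of Huang, Kudaybergenov and Yan [HKY, Theorem 1.1]. Theirs is the only earlier proof I know. It has four stages.

- They prove $\lim_{t\downarrow0}F(tx)/t=\|x\|$, treating bounded and unbounded $x$ separately.
- They apply Kadison's theorem on isometries of $C^*$-algebras [K].
- They extend the resulting Jordan map using the local measure topology.
- They compare the two pairs by approximation with simple operators and a three-case analysis. This uses a quoted theorem splitting $J$ into an isomorphism and an anti-isomorphism.

### What is new

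We keep the idea from [HKY] of recovering the operator norm by scaling. The simplifications are as follows.

- One exact identity (Lemma 1) replaces the asymptotic estimates.
- That identity also shows that isometries preserve rank. The passage to unbounded operators then takes two rank inequalities, and does not need continuity of multiplication in the local measure topology.
- One relation, $J(e_t(x))\sim e_t(Jx)$, compares the pairs without approximation or cases. It assumes no continuity of $J$, so it serves for both directions of the theorem.

Neither Kadison's theorem nor the splitting theorem is quoted. The parts we need are proved directly, by classical devices credited where they occur.

Condition 3 is also new. It comes from the fact that $F$ is always determined by its values on projections. In [HKY, Corollary 1.5] this is obtained only for types II$_\infty$ and III, and for type II$_1$ with atomless or trivial center.

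The proof occupies Sections 2–4. It uses textbook facts about von Neumann algebras, functional calculus and polar decomposition in $LS(M)$, and the fact that $F$ is an $F$-norm. Recall that polar decomposition gives $e_s(x^*)\sim e_s(x)$. Section 5 is a supplement giving short proofs of the two companion theorems of [HKY].

## 2. The scaling identity

**Lemma 1.** *For $x\in LS(M)$ and $s,t>0$,*

$$F(e_s(x))\le t\iff F(tx/s)\le t.\tag{1}$$

*Proof.* The function $m(t)=\mu[D(e_t(x))>t]$ is nonincreasing. It is right-continuous, because the sets $[D(e_r(x))>r]$ increase to $[D(e_t(x))>t]$ as $r\downarrow t$. If $F(x)\le t$, then $m(r)\le r$ for all $r>t$, so $m(t)\le t$. The converse is immediate. Hence

$$F(x)\le t\iff \mu[D(e_t(x))>t]\le t.$$

For a projection $p$ this gives

$$F(p)\le t\iff\mu[D(p)>t]\le t,\tag{2}$$

since $e_t(p)=p$ for $t<1$, and both sides hold for $t\ge1$. As $e_t(tx/s)=e_s(x)$, both sides of (1) say that $\mu[D(e_s(x))>t]\le t$. ∎

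Taking $s=t$ shows that $F$ is determined by its values on projections:

$$F(x)=\inf\{t>0: F(e_t(x))\le t\}.\tag{3}$$

A linear isometry $\Phi$ preserves the right side of (1), so

$$F(e_s(\Phi x))=F(e_s(x))\qquad(s>0).\tag{4}$$

This also holds for $s=0$, because (2) gives $F(e_0(x))=\sup_{s>0}F(e_s(x))$. Define the *rank* of $x$ by

$$\rho(x)=F(e_0(x)).$$

Since $\|x\|\le s$ exactly when $e_s(x)=0$, we conclude that **every linear $F$-isometry preserves $\|\cdot\|$ and $\rho$.**

The function $\rho$ behaves like von Neumann's rank. It vanishes only at $0$, and

$$\rho(x^*)=\rho(x),\qquad \rho(xy)\le\min\{\rho(x),\rho(y)\},\qquad \rho(x\pm y)\le\rho(x)+\rho(y).\tag{5}$$

Indeed, $p\precsim q$ implies $F(p)\le F(q)$ by (2). The first two statements therefore follow from $e_0(x^*)\sim e_0(x)$ and $e_0(xy)\le e_0(y)$. The third follows from $e_0(x\pm y)\le e_0(x)\vee e_0(y)$, the relation $p\vee q-q\precsim p$, and the triangle inequality.

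Finally, for every $x\in LS(M)$,

$$F(e_n(x))\to0\qquad(n\to\infty).\tag{6}$$

To see this, use local measurability to choose central projections $z_k\uparrow1$ such that, for each $k$, the projections $z_ke_n(x)$ are eventually finite. They decrease to $0$ as $n\to\infty$. Thus $D(e_n(x))\to0$ almost everywhere, and (2) gives (6).

## 3. Every surjective isometry has the form $wJ$

Let $\Phi$ be a bijective linear $F$-isometry. By Section 2, it maps $M$ onto $N$ and preserves the operator norm. Steps 1 and 2 prove the case of Kadison's theorem that we need. Step 1 uses the vertex property of the identity (compare [BK, AW]), and Step 2 uses Kadison's extreme point method [K].

**Step 1: $w=\Phi(1)$ is unitary.** Put $b=(1-w^*w)^{1/2}$. Since $\|w\xi\|^2+\|b\xi\|^2=\|\xi\|^2$, the Cauchy–Schwarz inequality gives $\|w+\lambda b\|^2\le1+|\lambda|^2$ for $\lambda\in\mathbb C$. So $a=\Phi^{-1}(b)$ satisfies

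$$|1+\lambda\langle a\eta,\eta\rangle|^2\le\|1+\lambda a\|^2\le1+|\lambda|^2$$

for all $\lambda\in\mathbb C$ and all unit vectors $\eta$. The first-order term in $\lambda$ must vanish, so $\langle a\eta,\eta\rangle=0$. Hence $a=0$ and $w^*w=1$. The same argument for $x\mapsto\Phi(x^*)^*$ gives $ww^*=1$.

Put $J=w^*\Phi$. Since $|w^*y|=|y|$, this is a unital $F$-isometry.

**Step 2: $J$ preserves self-adjointness and squares on $M_{sa}$.** A unital functional of norm one is a state, so the unital contractions $J|_M$ and $J^{-1}|_N$ are positive. Thus $J$ preserves self-adjointness and maps the order interval $[0,1]$ of $M$ onto that of $N$. It therefore preserves the extreme points of these intervals, which are the projections.

Two projections are orthogonal exactly when their sum is a projection, so $J$ preserves orthogonality. Hence $J(a^2)=(Ja)^2$ for real linear combinations $a$ of mutually orthogonal projections. By norm continuity, this holds for all $a\in M_{sa}$.

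**Step 3: the same holds on $LS(M)_{sa}$.** Given $x=x^*\in LS(M)$, write $x=a+b$, where $b=xe_n(x)$ and $a\in M_{sa}$. Then $x^2=a^2+b^2$, so Step 2 gives

$$Jx-(Jx)^*=Jb-(Jb)^*,$$

$$J(x^2)-(Jx)^2=J(b^2)-(Ja)(Jb)-(Jb)(Jx).$$

Since $J$ preserves rank, (5) shows that these operators have ranks at most $2\rho(b)$ and $3\rho(b)$. The left sides do not depend on $n$, while $\rho(b)=F(e_n(x))\to0$. So both are zero.

By polarization and complex linearity, $J$ is a Jordan $*$-isomorphism.

## 4. Jordan isomorphisms transport the $F$-norm

**Lemma 2.** *Let $J:LS(M)\to LS(N)$ be any Jordan $*$-isomorphism. Then*

$$J(e_t(x))\sim e_t(Jx)\qquad(x\in LS(M),\ t\ge0).\tag{7}$$

*Moreover, $J$ identifies the centers of $M$ and $N$, and $D_N\circ J$ is a dimension function.*

The commutator calculation below comes from the ring theory of Herstein [H] and Brešar [B].

*Proof.* The map $J$ is unital. It preserves products $aca$, since $aca=2a\circ(a\circ c)-a^2\circ c$. Positive elements are the squares of self-adjoint ones, so $J$ is an order isomorphism. Hence $J(M)=N$, and $J$ is an isomorphism of the projection lattices preserving orthogonality.

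For self-adjoint $h$, uniqueness of positive square roots gives $J|h|=|Jh|$, and so $J(h_+)=(Jh)_+$. The support of $h_+$ is the least projection $p$ with $ph_+p=h_+$, so $J$ preserves it too. Taking $h=x^*x-t^2$, we get

$$J(e_t(x))=\chi_{(t^2,\infty)}(J(x^*x)).\tag{8}$$

Now fix $a,b\in LS(M)$, and put $H=J([a,b])$ and $K=[Ja,Jb]$. Applying $J$ to the identity

$$[a,b]\,c\,[a,b]=4(a\circ b)c(a\circ b)-2a(bcb)a-2b(aca)b$$

gives $HyH=KyK$ for all $y\in LS(N)$. With $A=H-K$ and $B=H+K$, this says that $AyB=-ByA$ for all $y$. For $g=AyB$, three applications of this rule give

$$gg^*g=-B(yAg^*)A\,yB=Ay\,(Ag^*B)\,yB=-gg^*g.$$

So $g=0$, and in particular $ANB=0$. The central support $z$ of $B$ therefore satisfies $zA=0$ and $(1-z)B=0$. That is,

$$J([a,b])=(2z-1)[Ja,Jb].\tag{9}$$

The projection $z$ may depend on $a$ and $b$, which does not matter here. Take $a=x^*$ and $b=x$, and add the Jordan identity for $x^*x+xx^*$ to (9). This gives

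$$J(x^*x)=z|Jx|^2+(1-z)|(Jx)^*|^2.$$

By (8),

$$J(e_t(x))=z\,e_t(Jx)+(1-z)\,e_t((Jx)^*)\sim e_t(Jx),$$

which is (7).

For a partial isometry $v$, (7) gives $J(v^*v)\sim e_0(Jv)\sim e_0((Jv)^*)\sim J(vv^*)$. The same applies to $J^{-1}$. So equivalence of projections, and hence finiteness, is preserved in both directions.

By (9), $a,b$ commute exactly when $Ja,Jb$ do, and in that case $J(ab)=(Ja)(Jb)$. So $J$ restricts to a $*$-isomorphism of the centers and respects multiplication by central projections. All the axioms of a dimension function now pass from $D_N$ to $D_N\circ J$. ∎

**Proof of Theorem A.** By Section 3, each of the three conditions implies that $\Phi=wJ$, with $w$ unitary and $J$ a Jordan $*$-isomorphism. For any such map, (7) and the definition of $F$ give

$$F_{\mu_N,D_N}(\Phi x)=F_{\mu_N,D_N}(Jx)=F_{\mu_N,D_N\circ J}(x).$$

So $\Phi$ is an isometry exactly when $(\mu_M,D_M)$ and $(\mu_N,D_N\circ J)$ are equivalent. By (3), this holds exactly when their $F$-norms agree on projections. ∎

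## 5. Supplement: when are two pairs equivalent?

Lemma 1 also shortens the proofs of [HKY, Theorems 1.3 and 1.4]. Let $(\mu,D)$ and $(\mu',D')$ be pairs on $M$, over the same identification of the center with $L^\infty(\Omega)$. Denote their $F$-norms by $F$ and $F'$.

**Theorem B** ([HKY]).

*(a) Suppose $M$ is of type II$_\infty$ or III, or of type II$_1$ with atomless or trivial center. Then equivalent pairs are equal.*

*(b) Suppose $M$ is of type I with atomless or trivial center. Let $p$ be an abelian projection with central support $1$. Put $c=D(p)$, $c'=D'(p)$, $\alpha=F(1)$ and $\alpha'=F'(1)$. Then the pairs are equivalent if and only if $\mu=\mu'$ and $\min(c,\alpha)=\min(c',\alpha')$.*

We use the following standard dimension theory (see [S] and [T, Chapter V]).

- For properly infinite $q$, the function $D(q)$ is $\infty$ on the central support of $q$ and $0$ elsewhere.
- In type II, $D'=hD$ for a measurable $h$ with $0<h<\infty$. Every bounded measurable $f$ with $0\le f\le D(1)$ is a value of $D$.
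- In type I, $D=cT$ and $D'=c'T$, where each $T(q)$ takes values in $\{0,1,2,\dots,\infty\}$.

*Proof.* By (2) and (3), the pairs are equivalent exactly when

$$\mu[D(q)>t]\le t\iff\mu'[D'(q)>t]\le t\tag{10}$$

for all projections $q$ and all $t>0$. Assume first that this holds. Write $z_A$ for the central projection of a measurable set $A$.

*The measures agree.* If $D(1)\ge\mu(A)$ on $A$, then $F(z_A)=\mu(A)$ by (2). So $\mu(A)=\mu'(A)$ whenever $\min(D(1),D'(1))\ge(\mu+\mu')(A)$ on $A$. If $M$ is properly infinite, every set has this property.

If the center is atomless, every set is a countable disjoint union of sets with this property. To see this, split it into sets on which $\min(D(1),D'(1))$ is bounded away from zero, and then split these into sets of small measure. For a factor there is nothing to prove. Thus $\mu=\mu'$ in all cases.

*Part (a).* In type III every nonzero projection is properly infinite, so $D=D'$.

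In type II, suppose that $\mu[h>1]>0$. For small $t>0$, the set $A=[h>1]\cap[D(1)>t]$ has measure greater than $t$. Choose $q$ with $D(q)=t\chi_A$. Then $[D(q)>t]$ is null and $[D'(q)>t]=A$, contradicting (10). By symmetry, $h=1$.

*Part (b), necessity.* Clearly $\alpha=\alpha'$. Suppose the two minima differ. After exchanging the pairs if necessary, there is $t\in(0,\alpha)$ such that $A=[c\le t<c']$ has positive measure. The set $S=[D'(1)>t]$ contains $A$, and $\mu(S)>t$ by (2).

Choose $B\subset S\setminus A$ of measure $\min\{t,\mu(S\setminus A)\}$; for a factor, this means $B=\varnothing$. Then $\mu(B)\le t<\mu(A\cup B)$. The projection $q=z_Ap+z_B$ satisfies $[D(q)>t]\subset B$ and $[D'(q)>t]=A\cup B$. This contradicts (10).

*Part (b), sufficiency.* Assume now that the measures and the minima agree. If $\alpha<\alpha'$, then $c'=\min(c,\alpha)\le c$. This gives $D'\le D$ and so $\alpha'\le\alpha$, a contradiction. By symmetry, $\alpha=\alpha'$.

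For $t\ge\alpha$, both sides of (10) hold. For $t<\alpha$, we have $[cT(q)>t]=[c'T(q)>t]$, because at almost every point either $c=c'$, or $c,c'>t$ and both inequalities say that $T(q)\ge1$. So (10) holds. ∎
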